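\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theo}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{lemme}[theo]{Lemma}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\un}{\mathbf{1}}
\newcommand{\cP}{\mathcal{P}}
\newenvironment{pf}{\noindent{\bf Proof.}}{\hfill$\Box$\medskip}

\begin{document}

\title{\bf Minimal $\ZZ^d$-subshifts of linear complexity have a finite number of non-degenerate factors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\bf Abstract.} A $\ZZ^d$-subshift has linear complexity if, on some boxes with arbitrarily long sides, the number of its patterns is at most a constant times the volume. We prove that a minimal subshift of linear complexity has finitely many non-degenerate Cantor factors, in every dimension and without any assumption on return times. In particular a totally minimal one has finitely many Cantor factors. We also prove that aperiodic minimal $\ZZ^2$-subshifts of linear complexity are coalescent and have a virtually $\ZZ^2$ automorphism group. Two examples show that the complexity bound is optimal and that non-degeneracy cannot be replaced by aperiodicity.

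\section{Introduction.}

Durand proved in \cite{Du} that a linearly recurrent (LR) subshift has finitely many non-periodic subshift factors and is coalescent. In dimension one these properties are now known to follow from a bound on the complexity alone. If a minimal subshift has at most $Cn$ words of length $n$ for infinitely many $n$, then the shift has finite index in its automorphism group \cite{CK1,DDMP1} (see also \cite{CQY}). It also has finite topological rank \cite{DDMP2}, so that it has finitely many non-periodic subshift factors by a theorem of Espinoza \cite{Es}.

For $\ZZ^d$-subshifts the finiteness results we know of require much more: linear recurrence \cite{CDP}, or a substitution of constant shape \cite{CL}. The one-dimensional arguments rest on return words, word equations and the finite number of asymptotic components, and these tools are missing when $d\geq 2$. Is a bound on the complexity still enough?

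We say that a $\ZZ^d$-subshift has {\it linear complexity} (with constant $C$) if there are boxes $B$, with all sides arbitrarily long, on which it has at most $C|B|$ patterns. For cubes of side $n$ the bound is $Cn^d$. This holds for LR subshifts, for codings by intervals of $\ZZ^d$-actions by rotations of the circle (whatever the angles), and for products of $d$ one-dimensional subshifts of linear complexity. Most of these are not LR.

As in dimension one, some periodic behaviour has to be excluded. Call two points of a subshift {\it congruent} if, for every pattern, the indicator functions of its occurrences in the two points differ by a finite sum of periodic functions on $\ZZ^d$. The subshift is {\it non-degenerate} if congruent points are equal. (The definition for Cantor systems is in Section \ref{sdef}.) Our main result is the following.

\begin{theo}\label{main}
Let $(X,T)$ be a minimal $\ZZ^d$-subshift of linear complexity with constant $C$. The set of its non-degenerate Cantor factors is finite up to isomorphism, and its cardinality is bounded in terms of $C$ and $d$. All these factors are subshifts.
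\end{theo}

Non-degeneracy has simple sufficient conditions. A system is {\it totally minimal} if $T^v$ is minimal for every $v\neq 0$. A {\it periodic fault} of a $\ZZ^2$-subshift is a pair of points $y,\tilde y$ such that, for some $\gamma\in\ZZ^2\setminus\{0\}$,
\begin{itemize}
\item $y$ and $\tilde y$ coincide on a half-plane with boundary parallel to $\gamma$, in which every row parallel to $\gamma$ is periodic;
\item the distance between $T^{m\gamma}y$ and $T^{m\gamma}\tilde y$, $m\in\ZZ$, is bounded away from $0$.
\end{itemize}

\begin{coro}\label{cor}
Let $(X,T)$ be a minimal $\ZZ^d$-subshift of linear complexity. Up to isomorphism:
\begin{enumerate}
\item if $(X,T)$ is totally minimal, it has finitely many Cantor factors;
\item if $d=2$, it has finitely many infinite subshift factors without periodic fault;
\item if $d=1$, it has finitely many non-periodic subshift factors.
\end{enumerate}
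\end{coro}

Point 3 is the known case, which gets a new proof. For endomorphisms in dimension two, aperiodicity suffices.

\begin{theo}\label{aut}
Let $(X,T)$ be a minimal $\ZZ^d$-subshift of linear complexity with constant $C$. Suppose that $d=2$ and $X$ is aperiodic, or that $X$ has a non-degenerate Cantor factor with more than one point. Then $(X,T)$ is coalescent, and the shifts have finite index in its automorphism group. The index is bounded in terms of $C$ and $d$.
\end{theo}

For factors aperiodicity does not suffice: we construct a minimal $\ZZ^2$-subshift of linear complexity with infinitely many aperiodic factors. Accordingly, Theorem \ref{main} says nothing about the degenerate factors which \cite{CDP} can handle in the LR case. Nor does it cover the subshifts of finite rank and superlinear complexity treated in \cite{Es}.

The proof is algebraic. The locally constant functions on $X$ span a vector space over $\QQ(z_1,\dots,z_d)$, which is finite dimensional when the complexity is linear. Each factor defines a subspace, and we show that only finitely many subspaces occur. Viewing configurations as modules over Laurent polynomials is the method of Kari and Szabados \cite{KS}, and linear algebra over $\QQ(z)$ was applied to word equations in \cite{Sa}. The use of patterns with a unique extension comes from Cyr and Kra \cite{CK2}, and Lemma \ref{shift} is adapted from a lemma of \cite{Du}.

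Section \ref{sdef} fixes the notation and Section \ref{scount} contains the counting arguments. Theorem \ref{main} is proved in Section \ref{sfact}, Corollary \ref{cor} in Section \ref{snd} and Theorem \ref{aut} in Section \ref{saut}. The last section gives the examples.

\section{Definitions and background.}\label{sdef}

\subsection{Boxes, subshifts and factors.}

For $n\in\NN^d$ we set $B_n=\{v\in\ZZ^d;\ |v_l|\leq n_l,\ 1\leq l\leq d\}$. Inequalities and integer parts are taken coordinatewise, and an integer $r$ stands for $(r,\dots,r)$. We say that $n$ is {\it large} when all its coordinates are large. For fixed $m$ the ratio $|B_{n-m}|/|B_n|$ tends to $1$ as $n$ becomes large.

A {\it subshift} is a non-empty closed subset $X$ of $A^{\ZZ^d}$, with $A$ finite, invariant under the shifts $(T^vx)_w=x_{v+w}$. An {\it $n$-cylinder} is a non-empty set consisting of the points of $X$ with a prescribed pattern on $B_n$. We denote their number by $p(n)$. Linear complexity with constant $C$ means that $p(n)\leq C|B_n|$ for some arbitrarily large $n$. Changing $C$ if needed, it makes no difference to allow boxes with even sides, and we take $C$ to be an integer.

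A {\it Cantor factor} of $X$ is a totally disconnected compact metric $\ZZ^d$-system $Y$, possibly finite, together with a continuous onto map $\pi:X\to Y$ commuting with the actions. All actions are written $T$. The {\it fibers} of $Y$ are the sets $\pi^{-1}(\{y\})$. Two factors with the same fibers are isomorphic. In a minimal system all points have the same periods, and the system is {\it aperiodic} if $0$ is the only one.

An {\it endomorphism} is a continuous map $\phi:X\to X$ commuting with $T$. It has {\it radius} $r$ if $\phi(x)_0$ depends only on the pattern of $x$ on $B_r$. When $X$ is minimal, endomorphisms are onto, and two of them which agree at one point are equal. The subshift is {\it coalescent} if all its endomorphisms are one-to-one.

\subsection{Annihilators.}

Let $\Lambda=\QQ[z_1^{\pm1},\dots,z_d^{\pm1}]$ and let $F$ be its field of fractions. An {\it array} is a map $c:\ZZ^d\to\QQ$ taking finitely many values. The ring $\Lambda$ acts on arrays by $(z^vc)(w)=c(v+w)$. We say that $c$ is {\it annihilated} if $Pc=0$ for some non-zero $P\in\Lambda$. A map on $\ZZ^d$ is {\it periodic} if it has at least one non-zero period.

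\begin{theo}[\cite{KS}]\label{ks}
If the array $c$ is annihilated, there exist non-zero vectors $\gamma_1,\dots,\gamma_m\in\ZZ^d$ such that $(z^{\gamma_1}-1)\cdots(z^{\gamma_m}-1)c=0$. Moreover $c$ is then a finite sum of periodic maps, possibly unbounded.
\end{theo}

Since arrays are bounded, $(z^\gamma-1)^2c=0$ implies $(z^\gamma-1)c=0$. Hence in Theorem \ref{ks} two factors with parallel vectors can be replaced by a single one. In particular, for $d=1$, annihilated arrays are periodic, and the translates of a non-periodic array are linearly independent.

\subsection{The module of a system.}

Let $M(Y)$ be the algebra of locally constant functions from the system $Y$ to $\QQ$. It is a $\Lambda$-module for $z^vg=g\circ T^v$. Two points $y,y'\in Y$ are {\it congruent} if for every $g\in M(Y)$ the array
$$
\Delta_g(v)=g(T^vy)-g(T^vy')
$$
is annihilated, and $Y$ is {\it non-degenerate} if congruent points are equal. By Theorem \ref{ks} this agrees with the definition in the introduction.

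From here to the end of Section \ref{sfact}, $X$ is a minimal subshift of linear complexity with constant $C$. We set
$$
M=M(X),\qquad V=F\otimes_\Lambda M ,
$$
and write $\overline g$ for the image in $V$ of $g\in M$. Thus $\overline g=0$ if and only if $Pg=0$ for some non-zero $P\in\Lambda$. If $Y$ is a Cantor factor we regard $M(Y)$ as a submodule of $M$, and $W(Y)$ is the $F$-subspace of $V$ that it spans. If $W(Y)\neq0$ then $Y$ is aperiodic, since otherwise some $z^v-1$ would kill $M(Y)$.

\begin{lemme}\label{order}
Let $Y$ and $Y'$ be Cantor factors of $X$. If $Y'$ is non-degenerate and $W(Y')\subset W(Y)$, then every fiber of $Y$ is contained in a fiber of $Y'$.
\end{lemme}

\begin{pf}
Let $x,x'$ be in the same fiber of $Y$ and let $g\in M(Y')$. There is a non-zero $P$ with $Pg\in M(Y)$. Then $(Pg)(T^vx)=(Pg)(T^vx')$ for all $v$, which means that $P$ annihilates $\Delta_g$. So the images of $x$ and $x'$ in $Y'$ are congruent, hence equal.
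\end{pf}

Let $M_n\subset M$ be the space of functions which are constant on $n$-cylinders. Its dimension is $p(n)$. The algebra $M(Y)\cap M_n$ is spanned by the indicator functions of a clopen partition $\cP_n(Y)$ of $X$. Each atom of this partition is a union of $n$-cylinders and a union of fibers of $Y$. We write $x\sim^Y_nx'$ when $x$ and $x'$ lie in the same atom. Since $z^vM_{n-m}\subset M_n$ for $v\in B_m$, we have
\begin{equation}\label{move}
x\sim^Y_nx'\ \hbox{ and }\ v\in B_m\quad\Longrightarrow\quad T^vx\sim^Y_{n-m}T^vx' .
\end{equation}
The relations $\sim^Y_n$ are closed, they decrease with $n$, and their intersection is the relation ``to be in the same fiber of $Y$''.

\section{Subshifts of linear complexity have a module of finite rank.}\label{scount}

\subsection{Counting atoms.}

\begin{lemme}\label{count}
We have $\dim_FV\leq C$. Moreover, let $Y$ be a Cantor factor and $Z$ a subspace of $V$ not containing $W(Y)$. There exists $m$ such that, for all $n\geq m$, at least $|B_{n-m}|$ atoms $U$ of $\cP_n(Y)$ satisfy $\overline{\un_U}\notin Z$.
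\end{lemme}

\begin{pf}
Suppose that $g_1,\dots,g_r\in M_m$ have $F$-independent images. The functions $z^vg_l$, $v\in B_{n-m}$, belong to $M_n$ and are $\QQ$-independent. Hence $r|B_{n-m}|\leq p(n)$ for all $n\geq m$, and $r\leq C$.

Now take $g\in M(Y)\cap M_m$ with $\overline g\notin Z$. The functions $z^vg$, $v\in B_{n-m}$, belong to $M(Y)\cap M_n$, and their images in $V/Z$ are $\QQ$-independent. They are combinations of indicator functions of atoms, so at least $|B_{n-m}|$ atoms have a non-zero image in $V/Z$.
\end{pf}

\begin{lemme}\label{fiber}
Let $Y$ be a Cantor factor with $W(Y)\neq0$. If for some $R$ every fiber of $Y$ meets at least $q$ distinct $R$-cylinders, then $q\leq C$.
\end{lemme}

\begin{pf}
For $n\geq R$ each atom of $\cP_n(Y)$ contains at least $q$ distinct $n$-cylinders. Lemma \ref{count} with $Z=0$ gives $q|B_{n-m}|\leq p(n)$ for all large $n$.
\end{pf}

\subsection{Two factors cannot disagree by a shift.}

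\begin{lemme}\label{shift}
Let $Y$ and $Y'$ be Cantor factors with $W(Y)\neq0$ and $W(Y')\neq0$, and let $s\in\ZZ^d\setminus\{0\}$. For $n$ large there are no points $x,x'\in X$ with $x\sim^Y_nx'$ and $x\sim^{Y'}_nT^sx'$.
\end{lemme}

\begin{pf}
Let $\pi$ and $\pi'$ be the factor maps. If the statement fails then, by compactness, the set
$$
\{(x,x');\ \pi(x)=\pi(x'),\ \pi'(x)=T^s\pi'(x')\}
$$
is not empty. It is closed and invariant, so its first projection is $X$. By iteration, for every $x\in X$ and every $j\geq0$, the $Y$-fiber of $x$ contains a point whose image under $\pi'$ is $T^{-js}\pi'(x)$.

As $Y'$ is aperiodic and compact, there is a clopen partition of $Y'$ which separates the points $T^{-js}y$, $0\leq j\leq C$, for every $y\in Y'$. Its preimage in $X$ consists of unions of $R$-cylinders for some $R$. So every fiber of $Y$ meets at least $C+1$ distinct $R$-cylinders, which contradicts Lemma \ref{fiber}.
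\end{pf}

\subsection{Most cylinders are translates of a few of them.}

We set
$$
D=2^dC,\qquad J=8D,\qquad K=C(17J)^d .
$$
Given $n$ and $h$ with $4h\leq n$, we say that an $n$-cylinder $E$ is {\it good} if it is both an $(n-4h)$-cylinder and an $(n+4h)$-cylinder. In other words the central part of its pattern has a unique extension to $B_{n+4h}$. It is {\it regular} if it is good and $\overline{\un_E}\neq0$.

\begin{lemme}\label{scale}
There are pairs $(n,h)$, with $h$ and $n-4h$ arbitrarily large, such that:
\begin{enumerate}
\item $p(n+4h)\leq D|B_n|$;
\item at most $|B_n|/4$ of the $n$-cylinders are not good;
\item there is a family of at most $K$ regular cylinders $E_1,E_2,\dots$ such that every regular cylinder is equal to $T^{-t}E_c$ for some $c$ and some $t\in B_{2h}$.
\end{enumerate}
\end{lemme}

\begin{pf}
Take $L$ large with $p(L)\leq C|B_L|$ and put $h=\lfloor L/(16J)\rfloor$. There is $j\in\{1,\dots,J\}$ with
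$$
p(L-8(j-1)h)-p(L-8jh)\leq p(L)/J .
$$
Set $n=L-8jh+4h$. Then $L/2\leq n-4h$ and $n+4h\leq L$, so $p(n+4h)\leq p(L)\leq D|B_n|$.

An $(n-4h)$-cylinder which splits into $e\geq2$ distinct $(n+4h)$-cylinders contains at most $e\leq 2(e-1)$ distinct $n$-cylinders. So the number of $n$-cylinders which are not good is at most
$$
2\bigl(p(n+4h)-p(n-4h)\bigr)\leq 2D|B_n|/J=|B_n|/4 .
$$

Let $E$ be regular and $v\in B_h$. Since $B_{n-4h}\subset B_n+v\subset B_{n+4h}$, the set $T^vE$ is an $n$-cylinder. These $|B_h|$ cylinders are distinct, for otherwise some $z^w-1$ with $w\neq0$ would kill $\un_E$. Choose a maximal family of regular cylinders $E_c$ for which the collections $\{T^vE_c;\ v\in B_h\}$ are pairwise disjoint. It has at most $C|B_L|/|B_h|$ members, and this is at most $K$ when $L$ is large. Maximality gives Point 3.
\end{pf}

\section{Factors of subshifts of linear complexity.}\label{sfact}

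At the scales of Lemma \ref{scale}, a typical atom of a factor is a union of a bounded number of translates of the $E_c$. The difficulty is that the translation vectors may be of the size of $h$. The next lemma shows that many factors must use the same relative positions, up to an error which does not depend on the scale.

\subsection{Combinations with monomial coefficients.}

The proof is the comparison of dominant terms familiar from unit equations.

\begin{lemme}\label{mono}
For every $k\geq1$ there is an integer $\kappa=\kappa(k,d)$ with the following property. Let $W_1,\dots,W_N$ be subspaces of a finite dimensional $F$-vector space $V'$, such that no non-zero vector belongs to $q$ of them. Then there exists $\rho\in\NN$ for which the following holds.

Let $e_1,\dots,e_l$, $1\leq l\leq k$, be non-zero vectors of $V'$. Let $I\subset\{1,\dots,N\}$ with $|I|\geq\kappa q$, and let $t^i_a\in\ZZ^d$ satisfy
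$$
\sum_{a=1}^l z^{t^i_a}e_a\in W_i\qquad\hbox{for all }i\in I .
$$
Then there exist $a\neq b$ and $I'\subset I$, with $|I'|\geq|I|/\kappa$, such that
$$
(t^i_b-t^i_a)-(t^j_b-t^j_a)\in B_\rho\qquad\hbox{for all }i,j\in I' .
$$
\end{lemme}

The point is that $\rho$ does not depend on the vectors $e_a$.

\medskip

\begin{pf}
Put $m=(d-1)k^2+1$ and $\kappa=2mk^22^m$. For $1\leq\mu\leq m$ let $\theta_\mu(v)=\sum_{j=1}^d\mu^{j-1}v_j$. Any $d$ of these linear forms are independent. For a non-zero $P\in\Lambda$ let $\deg_\mu P$ be the maximum of $\theta_\mu$ on the exponents of $P$, and let $\deg_\mu0=-\infty$. This degree is additive on products, so it extends to $F$. We fix bases of $V'$ and of the quotients $V'/W_i$, and define the degree of a vector as the largest degree of its coordinates. A given linear map raises degrees by at most a constant.

Let $\Pi_i:V'\to V'/W_i$ be the projection. For every set $H$ of $q$ indices the map $(\Pi_i)_{i\in H}$ is one-to-one, so it has a linear left inverse. Hence there is a constant $A$ such that, for all $\mu$, all such $H$ and all $e\in V'$,
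$$
\deg_\mu\Pi_ie\leq\deg_\mu e+A\ \ \hbox{for all }i,\qquad \max_{i\in H}\deg_\mu\Pi_ie\geq\deg_\mu e-A .
$$
Consequently, for given $\mu$ and $e\neq0$, fewer than $q$ indices $i$ fail to satisfy
\begin{equation}\label{deg}
|\deg_\mu\Pi_ie-\deg_\mu e|\leq A .
\end{equation}
We remove from $I$ the indices for which (\ref{deg}) fails for some $\mu$ and some $e=e_a$. There are fewer than $mkq$ of them, so at least half of $I$ remains.

Let $i$ be a remaining index. In the relation $\sum_az^{t^i_a}\Pi_ie_a=0$ no term is zero. So for each $\mu$ the largest degree is attained by two terms $a\neq b$, and (\ref{deg}) gives
\begin{equation}\label{tie}
\bigl|\theta_\mu(t^i_b-t^i_a)-(\deg_\mu e_a-\deg_\mu e_b)\bigr|\leq2A .
\end{equation}
By the choice of $m$, one pair $(a,b)$ satisfies (\ref{tie}) for $d$ values of $\mu$. There are at most $k^22^m$ possibilities for the pair and the set of $d$ values. Hence one of them is shared by a set $I'$ of at least $|I|/\kappa$ indices. For $i,j\in I'$ the vector $(t^i_b-t^i_a)-(t^j_b-t^j_a)$ has image at most $4A$ in absolute value under $d$ independent forms $\theta_\mu$. It therefore lies in a box $B_\rho$ depending only on $A$, $k$ and $d$.
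\end{pf}

\subsection{Many factors share a function.}

We set $k=4D$, $\kappa=\kappa(k,d)$ and $\Theta=((K+1)\kappa)^k$. These numbers depend only on $C$ and $d$.

\begin{prop}\label{key}
Let $Z$ be a subspace of $V$, and let $Y_1,\dots,Y_N$ be Cantor factors of $X$ such that each $W(Y_i)$ strictly contains $Z$. If $q\geq1$ and $N\geq\Theta q$, then some vector of $V\setminus Z$ belongs to $q$ of the subspaces $W(Y_i)$.
\end{prop}

\begin{pf}
Suppose not. Then Lemma \ref{mono} applies to $V'=V/Z$ and $W_i=W(Y_i)/Z$, and gives a constant $\rho$. Only now do we choose a pair $(n,h)$ from Lemma \ref{scale}. We take it so large that:
\begin{itemize}
\item for each $i$, more than $|B_n|/2$ atoms of $\cP_n(Y_i)$ have a non-zero image in $V'$ (Lemma \ref{count});
\item the conclusion of Lemma \ref{shift} holds at the scale $n-4h$ for all pairs $(Y_i,Y_j)$ and all $s\in B_\rho\setminus\{0\}$.
\end{itemize}

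{\it First step: one small atom for each factor.} At most $|B_n|/4$ atoms of $\cP_n(Y_i)$ contain a cylinder which is not good. At most $p(n)/k\leq|B_n|/4$ atoms contain more than $k$ cylinders. So there is an atom $U_i$, with non-zero image in $V'$, which is a union of at most $k$ good cylinders.

Write the regular cylinders contained in $U_i$ as $T^{-t^i_a}E_{c_a}$, $1\leq a\leq l$, with $t^i_a\in B_{2h}$. The sequence $(c_1,\dots,c_l)$ depends on $i$, but it takes at most $(K+1)^k$ values. So it is the same for all $i$ in a set $I_0$ with $|I_0|\geq\kappa^kq$. Let $e_a$ be the image of $\un_{E_{c_a}}$ in $V'$. The good cylinders which are not regular have image $0$. Hence
\begin{equation}\label{sum}
\sum_{a=1}^lz^{t^i_a}e_a\in W_i\setminus\{0\}\qquad\hbox{for all }i\in I_0 .
\end{equation}

{\it Second step: close positions are equal.} Let $i,j\in I_0$ and $1\leq a,b\leq l$, and suppose that $s=(t^i_b-t^i_a)-(t^j_b-t^j_a)$ belongs to $B_\rho$. We claim that $s=0$.

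Take $x\in T^{-t^i_a}E_{c_a}$ and $x'\in T^{-t^i_b}E_{c_b}$, and put $\tau=t^i_a-t^j_a\in B_{4h}$. The points $x$ and $x'$ belong to $U_i$, while $T^\tau x$ and $T^{\tau+s}x'$ belong to $U_j$. By (\ref{move}),
$$
x\sim^{Y_i}_{n-4h}x'\qquad\hbox{and}\qquad x\sim^{Y_j}_{n-4h}T^sx' .
$$
The choice of $(n,h)$ forces $s=0$.

{\it Third step: merging terms.} Consider a set $I\subset I_0$ and a partition of $\{1,\dots,l\}$ into blocks, such that $t^i_b-t^i_a$ does not depend on $i\in I$ whenever $a$ and $b$ are in the same block. At the start $I=I_0$ and the blocks are singletons. Choose a representative $a(\beta)$ in each block $\beta$. The vector
$$
e_\beta=\sum_{b\in\beta}z^{t^i_b-t^i_{a(\beta)}}e_b
$$
does not depend on $i\in I$, and the sum in (\ref{sum}) equals $\sum_\beta z^{t^i_{a(\beta)}}e_\beta$. In particular the $e_\beta$ are not all zero.

If $|I|\geq\kappa q$, we apply Lemma \ref{mono} to the non-zero $e_\beta$. It gives two distinct blocks, with representatives $a$ and $b$, and a set $I'\subset I$ with $|I'|\geq|I|/\kappa$, on which $t^i_b-t^i_a$ varies within $B_\rho$. By the second step this difference is constant on $I'$. So we may replace $I$ by $I'$ and merge the two blocks.

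Since $|I_0|\geq\kappa^kq$, this can be done $k$ times. But there are at most $k$ blocks at the start, which is a contradiction.
\end{pf}

\subsection{Proof of Theorem \protect{\ref{main}}.}

We first prove a statement about all Cantor factors, degenerate or not.

\begin{theo}\label{sub}
When $Y$ runs over the Cantor factors of $X$, the subspace $W(Y)$ takes at most $(2\Theta)^C$ values.
\end{theo}

\begin{pf}
We show by induction on $j$ that a subspace $Z$ of codimension $j$ is contained in at most $(2\Theta)^j$ subspaces of the form $W(Y)$. This is clear for $j=0$. Let $j\geq1$, put $q=(2\Theta)^{j-1}+1$, and suppose that $Z$ is contained in more than $(2\Theta)^j\geq\Theta q$ of them. At least $\Theta q$ of these contain $Z$ strictly. By Proposition \ref{key}, $q$ of them contain a common subspace of codimension $j-1$, contrary to the induction hypothesis. It remains to take $Z=0$, whose codimension is at most $C$.
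\end{pf}

By Lemma \ref{order}, two non-degenerate Cantor factors with the same subspace have the same fibers. So there are at most $(2\Theta)^C$ of them up to isomorphism.

Let $Y$ be one of them. Finitely many functions of $M(Y)$ span $W(Y)$. They generate a subshift $Y_0$ which is a factor of $Y$ and satisfies $W(Y_0)=W(Y)$. By Lemma \ref{order} the fibers of $Y_0$ are contained in those of $Y$, so $Y$ is isomorphic to $Y_0$.\hfill$\Box$

\section{Non-degenerate subshifts.}\label{snd}

Factors of totally minimal systems are totally minimal, so Corollary \ref{cor} follows from Theorem \ref{main} and the three propositions of this section. None of them needs an assumption on the complexity.

\subsection{Totally minimal systems and dimension one.}

\begin{prop}\label{tm}
A totally minimal, totally disconnected system $Y$ is non-degenerate.
\end{prop}

\begin{pf}
Let $y\neq y'$ be congruent and take $g$ with $\Delta_g\neq0$. Apply to $\Delta_g$ the factors given by Theorem \ref{ks} one after the other, and stop just before the result vanishes. Since $P\Delta_g=\Delta_{Pg}$, we obtain $f\in M(Y)$ such that $\Delta_f$ is non-zero and has a period $\gamma\neq0$. So there are $v$ and $c\neq0$ with
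$$
f(T^{v+m\gamma}y)=f(T^{v+m\gamma}y')+c\qquad\hbox{for all }m\in\ZZ .
$$
Take the maximum over $m$. As $T^\gamma$ is minimal we get $\max f=\max f+c$, which is absurd.
\end{pf}

\begin{prop}
A non-periodic minimal $\ZZ$-subshift is non-degenerate.
\end{prop}

\begin{pf}
Let $y,y'$ be congruent and distinct, say $y_0=a\neq y'_0$. All the arrays $\Delta_g$ are periodic. Taking for $g$ the indicator function of $\{x_0=a\}$, we find $q\geq1$ with $y_v=a\neq y'_v$ for all $v\in q\ZZ$. Now let $g$ be the indicator function of a word $u$ of length $q$ beginning with $a$. For $v\in q\ZZ$, the value $\Delta_g(v)$ is $1$ if $u$ occurs in $y$ at $v$, and $0$ otherwise. So the successive blocks of length $q$ of $y$ form a periodic sequence, and $y$ is periodic.
\end{pf}

\subsection{Dimension two.}

We use a classical argument (see \cite{BL}). Suppose that a closed invariant set of pairs of configurations contains pairs of distinct points which agree on arbitrarily large discs. Enlarge each disc until it touches a site where the two points differ, move this site to the origin, and take a limit. We obtain a pair in the set which differs at $0$ and agrees on an open half-plane $\{\theta<0\}$, where $\theta$ is a real linear form.

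\begin{prop}
An infinite minimal $\ZZ^2$-subshift $Y$ without periodic fault is non-degenerate.
\end{prop}

\begin{pf}
Let $\Omega\subset Y\times Y$ be the orbit closure of a pair of distinct congruent points. All the pairs of $\Omega$ are congruent. We consider two cases.

First case: $\Omega$ meets the diagonal. Then $\Omega$ contains a pair $(y,\tilde y)$ which agrees on some $\{\theta<0\}$ and differs at $0$. For $g\in M(Y)$ we set
$$
c_g(v)=g(T^vy)-g(T^v\tilde y),
$$
and we call $y$ the only {\it track}.

Second case: $\Omega$ does not meet the diagonal. The existence of a periodic fault is invariant under isomorphism. So, passing to a higher block presentation, we may suppose that the two points of each pair of $\Omega$ differ at every site. As $\Omega$ is an infinite subshift, it contains two elements $(y,y')$ and $(\tilde y,\tilde y')$ which agree on some $\{\theta<0\}$ and differ at $0$. We set
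$$
c_g(v)=\bigl(g(T^vy)-g(T^v\tilde y)\bigr)-\bigl(g(T^vy')-g(T^v\tilde y')\bigr),
$$
and we call $y$ and $y'$ the {\it tracks}.

In both cases each track $\tau$ agrees with $\tilde\tau$ on $\{\theta<0\}$. Each array $c_g$ is annihilated, and it vanishes on a translate of this half-plane. Moreover $c_g(0)\neq0$ when $g$ is the indicator function of $\{x_0=a\}$, for a suitable letter $a$. In the second case this uses $y_0\neq y'_0$.

An array which vanishes on a translate of $\{\theta<0\}$ and has a period outside $\ker\theta$ is zero. So, in the product given by Theorem \ref{ks} for $c_g$, we may delete all the factors with $\theta(\gamma_l)\neq0$. Since some $c_g$ is non-zero, $\ker\theta\cap\ZZ^2=\ZZ\gamma$ for some $\gamma\neq0$, and every $c_g$ has a non-zero period in $\ZZ\gamma$.

Fix a site $w$ with $\theta(w)<0$. There is a letter $b$ such that the indicator function $g_0$ of $\{x_0=a,\ x_w=b\}$ satisfies $c_{g_0}(0)\neq0$. Then $c_{g_0}$ is a non-zero constant on $q\ZZ\gamma$ for some $q\geq1$. For $v\in q\ZZ\gamma$, exactly one track has the letter $b$ at $v+w$. We call it $\tau(v)$. It differs from $\tilde\tau(v)$ at the site $v$.

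Let $S\subset\{\theta<0\}$ be a finite set containing $w$, and let $u$ be a pattern on $S$ with $u_w=b$. Let $g$ be the indicator function of $\{x_0=a,\ x|_S=u\}$. For $v\in q\ZZ\gamma$, the value $c_g(v)$ equals $c_{g_0}(v)$ if $\tau(v)$ shows $u$ on $S+v$, and $0$ otherwise. Therefore the pattern of $\tau(v)$ on $S+v$ is a periodic function of $v\in q\ZZ\gamma$.

For $S=\{w,w+q\gamma\}$ this pattern tells whether $\tau(v+q\gamma)=\tau(v)$. So $\tau(v)$ is periodic too, and it equals a fixed track $\tau$ on a subgroup $q'\ZZ\gamma$. Now let $S$ contain $q'$ consecutive sites of a given row of $\{\theta<0\}$. We find that this row of $\tau$ is periodic. Finally $\tau$ and $\tilde\tau$ differ at every site of $q'\ZZ\gamma$, so they form a periodic fault.
\end{pf}

\section{Subshifts of linear complexity are coalescent.}\label{saut}

In this section $X$ is again a minimal subshift of linear complexity with constant $C$.

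\subsection{The space $V$ is not zero.}

If $X$ has a non-degenerate Cantor factor $Y$ with more than one point, then $W(Y)\neq0$. Indeed, otherwise all the points of $Y$ would be congruent. The other hypothesis of Theorem \ref{aut} has the same consequence.

\begin{lemme}\label{nonzero}
If $d=2$ and $X$ is aperiodic, then $V\neq0$.
\end{lemme}

\begin{pf}
Suppose $V=0$. Fix $x\in X$ and identify each $g\in M$ with the array $v\mapsto g(T^vx)$, which is annihilated. Let $f\in M$ be a one-to-one function of the letter at the origin. Choose a product $\prod_{l=1}^m(z^{\gamma_l}-1)$ which annihilates $f$, with $m$ minimal. The $\gamma_l$ are pairwise non-parallel, and $m\geq2$ because $x$ is not periodic.

The array $f_1=\prod_{l\neq1}(z^{\gamma_l}-1)f$ has period $\gamma_1$. It has no non-zero period in $\ZZ\gamma_2$, for otherwise we could reduce $m$. So there is $v$ such that $f_1(v+i\gamma_1+j\gamma_2)=a(j)$, where the sequence $a$ is not periodic. In the same way there are $f_2\in M$ and $v'$ such that $f_2(v'+i\gamma_1+j\gamma_2)=b(i)$, where $b$ is not periodic.

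The product $g=(z^vf_1)(z^{v'}f_2)$ belongs to $M$ and satisfies $g(i\gamma_1+j\gamma_2)=a(j)b(i)$. Apply Theorem \ref{ks} to $g$ and replace the vectors by multiples. We see that $g$ is annihilated by a non-zero polynomial with exponents in $\ZZ\gamma_1+\ZZ\gamma_2$. This is a linear relation between the translates of $(i,j)\mapsto a(j)b(i)$. It is impossible, since the translates of $a$ are linearly independent, and so are those of $b$.
\end{pf}

\subsection{Proof of Theorem \protect{\ref{aut}}.}

The counting below follows the scheme of \cite{CK2}. There the stabilizer of a cylinder is controlled by return words, and here by Lemma \ref{fiber}.

\begin{lemme}\label{endo}
Suppose $V\neq0$. Let $\phi_1,\dots,\phi_N$ be endomorphisms such that, for $i\leq j$, we have $\phi_j=\psi_{ij}\phi_i$ for some endomorphism $\psi_{ij}$. If $N>2DKC$, then $\phi_j=T^t\phi_{j'}$ for some $j\neq j'$ and some $t\in\ZZ^d$.
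\end{lemme}

\begin{pf}
Let $r$ be a common radius of all the $\phi_i$ and $\psi_{ij}$. Take $(n,h)$ from Lemma \ref{scale} with $r\leq4h$. By Lemma \ref{count}, applied to $Y=X$ and $Z=0$, we may suppose that there are at least $|B_n|/2$ regular cylinders.

Each $\phi_i$ is onto and maps every $(n+4h)$-cylinder into an $n$-cylinder. So among the at most $D|B_n|$ distinct $(n+4h)$-cylinders, at least $|B_n|/2$ are mapped by $\phi_i$ into regular cylinders. Hence there is $x\in X$ such that $\phi_i(x)$ lies in a regular cylinder for at least $N/(2D)$ indices $i$. By Point 3 of Lemma \ref{scale} there are a regular cylinder $E$, a set $I$ of more than $C$ indices, and vectors $t_i\in B_{2h}$, such that $T^{t_i}\phi_i(x)\in E$ for all $i\in I$.

Let $i=\min I$, and put $\chi_j=T^{t_j-t_i}\psi_{ij}$ for $j\in I$. This endomorphism has radius $8h$ and maps a point of $E$ into $E$. The points of $E$ agree on $B_{n+4h}$, so their images agree on $B_{n-4h}$. As $E$ is good, we get $E\subset\chi_j^{-1}E$. There is a probability measure invariant under the commuting maps $T^v$ and $\chi_j$, and it has full support by minimality. The clopen set $\chi_j^{-1}E\setminus E$ has measure zero, so it is empty.

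Let $Y$ be the subshift factor generated by $\un_E$. Then $W(Y)\neq0$, and each $\chi_j$ maps every fiber of $Y$ into itself. If the $\chi_j$ were distinct, they would differ at every point. By compactness every fiber of $Y$ would then meet $|I|$ distinct $R$-cylinders for some $R$, contrary to Lemma \ref{fiber}. So $\chi_j=\chi_{j'}$ for some $j\neq j'$, which gives $T^{t_j}\phi_j=T^{t_{j'}}\phi_{j'}$.
\end{pf}

Under the hypotheses of Theorem \ref{aut} we have $V\neq0$. Applied to automorphisms, Lemma \ref{endo} shows that the shifts have index at most $2DKC$. Applied to the powers of an endomorphism $\phi$, it gives $\phi^j=T^t\phi^{j'}$ with $j>j'$. As $\phi$ is onto we get $\phi^{j-j'}=T^t$, so $\phi$ is one-to-one.\hfill$\Box$

\begin{coro}\label{weak}
Let $X$ be as in Theorem \ref{aut}. If $\pi:X\to Y$ is a factor map which is not one-to-one, then $X$ is not a factor of $Y$. In particular, every system weakly isomorphic to $X$ is isomorphic to $X$.
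\end{coro}

\begin{pf}
Otherwise, composing the two factor maps would give an endomorphism of $X$ which is not one-to-one.
\end{pf}

\section{The hypotheses cannot be removed.}

In this section $n$ is an integer, so that $B_n$ is a cube.

\subsection{The complexity bound is optimal.}

\begin{prop}
Let $f:\NN\to\RR$ tend to infinity. There is a totally minimal $\ZZ^d$-subshift with $p(n)\leq f(n)|B_n|$ for all large $n$, which has infinitely many non-isomorphic subshift factors.
\end{prop}

\begin{pf}
Let $\alpha:\ZZ^d\to\RR/\ZZ$ be a one-to-one homomorphism. Choose $n_1<n_2<\cdots$ with $f(n)\geq4m+4$ for $n\geq n_m$. Choose intervals $I_m=[a_m,b_m]\subset(0,1/2)$ of strictly decreasing lengths, with $b_{m+1}<a_m$, such that:
\begin{itemize}
\item their endpoints are pairwise distinct modulo $\alpha(\ZZ^d)$;
\item the translates of $[0,b_{m+1}]$ by $\alpha(B_{n_{m+1}})$ are pairwise disjoint.
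\end{itemize}
Let $X$ be the subshift which codes the rotations $\alpha(v)$ by the set $S=\bigcup_mI_m$, along an orbit avoiding the boundary of $S$. Let $X_m$ be the one obtained from $I_1\cup\dots\cup I_m$. These sets have no rotational symmetry. So, as usual for such codings, the subshifts are almost one-to-one extensions of the action on the circle. In particular they are totally minimal.

Let $n_m\leq n<n_{m+1}$. The translates by $\alpha(B_n)$ of the points $0$, $b_{m+1}$, $a_1,b_1,\dots,a_m,b_m$ cut the circle into at most $(2m+2)|B_n|$ arcs. Each arc determines the pattern on $B_n$ except for at most one letter. Hence $p(n)\leq(4m+4)|B_n|\leq f(n)|B_n|$.

Erasing the letters $1$ whose coordinate on the circle is not in $[a_m,b_1]$ defines factor maps $X\to X_m$ and $X_{m+1}\to X_m$. The second one identifies the two points lying over $a_{m+1}$. Each $X_m$ has linear complexity, so the $X_m$ are pairwise non-isomorphic by Proposition \ref{tm} and Corollary \ref{weak}.
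\end{pf}

\subsection{Aperiodicity is not enough in dimension two.}

\begin{prop}
There is a minimal $\ZZ^2$-subshift with $p(n)=O(n^2)$ which has infinitely many non-isomorphic aperiodic subshift factors.
\end{prop}

\begin{pf}
Let $\nu$ be the valuation on the $3$-adic integers $\ZZ_3$. Choose $\xi\in\ZZ_3\setminus\ZZ$ and $\xi_0,\xi_1,\dots$ with $\nu(\xi_m-\xi)=m$, such that $0,\xi_0,\xi_1,\dots$ are pairwise distinct modulo $\ZZ$. Let $\Xi$ be the closed set $\{\xi,\xi_0,\xi_1,\dots\}$. For $j\notin\Xi$ we put
$$
b(j)=\nu(j-\xi_m)\bmod2,\qquad\hbox{where }m=\nu(j-\xi).
$$
We set $b_l(j)=b(j)$ if $\nu(j-\xi)<l$, and $b_l(j)=0$ otherwise.

The function $b$ is locally constant near the integers. So there is an increasing sequence $e(k)\geq k$ such that $b(j+j')=b(j')$ whenever $\nu(j)\geq e(k)$ and $j'$ is an integer with $|j'|\leq3^k$. Choose a non-decreasing unbounded map $\lambda:\NN\to\NN$ with $\lambda(e(k))\leq k/4$ for all $k$. For $j\neq0$ we put
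$$
a(j)=\nu(j)\bmod2,\qquad c(i,j)=\min\{\nu(i),\lambda(\nu(j))\}\bmod2 .
$$
The row $c(\cdot,j)$ has least period $3^{\lambda(\nu(j))}$. Fix $j_0\in\ZZ_3$ outside $\ZZ+(\Xi\cup\{0\})$. The configuration $(a(j),c(i,j),b(j))$, indexed by $(i,j)\in\ZZ\times(j_0+\ZZ)$, is Toeplitz. It generates a minimal subshift $X$. Replacing $b$ by $b_l$ gives a minimal subshift $X_l$.

{\it Complexity.} Let $3^{k-1}<2n+1\leq3^k$ and consider a square of side $2n+1$. At most one of its rows satisfies $\nu(j)\geq k$, and we call it the high row. The class of the first row modulo $3^k$ determines $\nu(j)$ on all the other rows. It also determines $b$, except on the at most $k+1$ rows congruent to one of $\xi,\xi_0,\dots,\xi_{k-1}$.

Suppose that all the rows satisfy $\nu(j)<e(k)$. The pattern is determined by this class, by $k+1$ values of $b$, by the values of $a$ and $\lambda(\nu(j))$ on the high row, and by the class of the first column modulo $3^{\lfloor k/4\rfloor}$. This gives $O(3^k\,2^k\,k\,3^{k/4})=O(9^k)$ patterns.

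Suppose now that the high row satisfies $\nu(j)\geq e(k)$. Its position determines $b$ on the whole square. Put $l=\min\{\lambda(\nu(j)),k\}$. The pattern is determined by this position, by $a(j)$, by $l$, by the class of the first column modulo $3^l$, and by one more value of $c$ when $l=k$. This gives $O(3^k\sum_{l\leq k}3^l)=O(9^k)$ patterns. Hence $p(n)=O(n^2)$.

{\it Factors.} Among the three classes modulo $3^{l+1}$ contained in $3^l\ZZ_3$, the function $a$ is constant on all but the class of $0$. By induction, a bounded window of $a$ determines $j$ modulo $3^l$. It follows that $X_l$ is a factor of $X$ and of $X_{l+1}$, and that every period of $X_l$ is horizontal. The least periods of the rows of $c$ are unbounded, so $X_l$ is aperiodic.

Let $j\in j_0+\ZZ$ tend to $\xi_l$, first with $\nu(j-\xi_l)$ even and then with $\nu(j-\xi_l)$ odd. The set $\xi_l+\ZZ$ contains none of $0,\xi_0,\dots,\xi_{l-1}$. So the configurations centred at $(0,j)$ have the same limit in $X_l$ in both cases, while the values of $b_{l+1}$ at the origin differ. Thus $X_{l+1}\to X_l$ is not one-to-one. By Corollary \ref{weak} the $X_l$ are pairwise non-isomorphic.
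\end{pf}

\begin{thebibliography}{DDMP2}

\bibitem[BL]{BL} M. Boyle and D. Lind, {\it Expansive subdynamics}, Trans. Amer. Math. Soc. 349 (1997), 55--102.

\bibitem[CL]{CL} C. Cabezas and J. Leroy, {\it Decidability of the isomorphism problem between multidimensional substitutive subshifts}, arXiv preprint (2024).

\bibitem[CDP]{CDP} M. I. Cortez, F. Durand and S. Petite, {\it Linearly repetitive Delone systems have a finite number of nonperiodic Delone system factors}, Proc. Amer. Math. Soc. 138 (2010), 1033--1046.

\bibitem[CQY]{CQY} E. Coven, A. Quas and R. Yassawi, {\it Computing automorphism groups of shifts using atypical equivalence classes}, Discrete Analysis (2016), Paper 3.

\bibitem[CK1]{CK1} V. Cyr and B. Kra, {\it The automorphism group of a shift of linear growth: beyond transitivity}, Forum Math. Sigma 3 (2015), e5.

\bibitem[CK2]{CK2} V. Cyr and B. Kra, {\it The automorphism group of a minimal shift of stretched exponential growth}, J. Mod. Dyn. 10 (2016), 483--495.

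\bibitem[DDMP1]{DDMP1} S. Donoso, F. Durand, A. Maass and S. Petite, {\it On automorphism groups of low complexity subshifts}, Ergodic Theory Dynam. Systems 36 (2016), 64--95.

\bibitem[DDMP2]{DDMP2} S. Donoso, F. Durand, A. Maass and S. Petite, {\it Interplay between finite topological rank minimal Cantor systems, $S$-adic subshifts and their complexity}, Trans. Amer. Math. Soc. 374 (2021), 3453--3489.

\bibitem[Du]{Du} F. Durand, {\it Linearly recurrent subshifts have a finite number of non-periodic subshift factors}, Ergodic Theory Dynam. Systems 20 (2000), 1061--1078; corrigendum and addendum, 23 (2003), 663--669.

\bibitem[Es]{Es} B. Espinoza, {\it Symbolic factors of $S$-adic subshifts of finite alphabet rank}, Ergodic Theory Dynam. Systems 43 (2023), 1511--1547.

\bibitem[KS]{KS} J. Kari and M. Szabados, {\it An algebraic geometric approach to Nivat's conjecture}, Inform. and Comput. 271 (2020), 104481.

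\bibitem[Sa]{Sa} A. Saarela, {\it Systems of word equations, polynomials and linear algebra: a new approach}, European J. Combin. 47 (2015), 1--14.

\end{thebibliography}

\end{document}
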